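\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\scal}[2]{\langle{#1},{#2}\rangle}
\newcommand{\abs}[1]{\lvert{#1}\rvert}
\newcommand{\norm}[1]{\lVert{#1}\rVert}
\newcommand{\real}[1]{{\bf R}^{#1}}
\newcommand{\sphere}[1]{{\bf S}^{#1}}
\newcommand{\Tan}{{\mathcal T}}
\newcommand{\Ric}{{\rm Ric}}

\begin{document}

\title{Sharp lower bounds for the Dirichlet-to-Neumann operator on forms of low degree\footnote{Classification AMS: 58J50, 35P15, 53C24.\newline
Keywords: Differential forms, Steklov eigenvalue, Babu\v ska--Aziz constant, Rigidity}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Raulot and Savo bounded the first Dirichlet-to-Neumann eigenvalue on $p$-forms from below by a multiple of the lowest $p$-curvature of the boundary. Below the middle degree their inequality is always strict. Under the same hypotheses we prove a stronger inequality, which is an equality for Euclidean balls. The gain is measured by the Babu\v ska--Aziz constant, which we estimate sharply by the geometry of the domain. We also show that no gain is possible in terms of the $p$-curvature alone: the best constant is approached by thin convex spindles, and is smaller than that of the ball. Finally, when the curvature operator is nonnegative, equality characterizes the ball in every degree.
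\end{abstract}

\section{Introduction}

Let $\Omega$ be a compact, connected, oriented Riemannian manifold of dimension $n+1\geq 3$, with smooth boundary $\Sigma$, inner unit normal $N$ and inclusion $J:\Sigma\to\Omega$. We fix a degree $p\in\{1,\dots,n\}$ and set
$$
q=n+1-p.
$$
A form $\omega$ on $\Omega$ is \emph{tangential} if $i_N\omega=0$ on $\Sigma$. Every $p$-form on $\Sigma$ has a unique harmonic tangential extension $\omega$, and the Dirichlet-to-Neumann operator of Raulot and Savo \cite{RS12} is given by $T^{[p]}(J^\star\omega)=-i_Nd\omega$. It is elliptic and self-adjoint, and its first eigenvalue is
\begin{equation}\label{minmax}
\nu_{1,p}(\Omega)=\inf_{\omega\ {\rm tangential}}\frac{Q(\omega)}{\int_\Sigma\abs{\omega}^2},
\qquad Q(\omega)=\norm{d\omega}^2+\norm{\delta\omega}^2
\end{equation}
(see \cite[Theorem 11]{RS12}). Here $\abs{\cdot}$ is the pointwise norm, while $\norm{\cdot}$ and $(\cdot,\cdot)$ refer to $L^2(\Omega)$.

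In this paper we determine how far the lower bounds known for $\nu_{1,p}$ can be improved. The results are stated below, after a review of those bounds.

\subsection{The known bounds}

Let $S=-\nabla N$ be the shape operator. We write $\sigma_p(\Sigma)$ for the minimum over $\Sigma$ of the sum of the $p$ lowest principal curvatures, and $W^{[p]}=\Delta-\nabla^\star\nabla$ for the Bochner curvature term on $p$-forms. Our standing assumption is
\begin{equation}\label{H}\tag{H}
W^{[p]}\geq 0\quad\text{and}\quad\sigma_p(\Sigma)>0.
\end{equation}
The first condition holds when the curvature operator is nonnegative \cite{GM}; for $p=1$ it means $\Ric\geq0$. Under \eqref{H}, the main theorem of \cite{RS12} states that
\begin{align}
\nu_{1,p}(\Omega)&>\frac{n-p+2}{n-p+1}\,\sigma_p(\Sigma)&&\text{if } p<\frac{n+1}2,\label{RSa}\\
\nu_{1,p}(\Omega)&\geq\frac{p+1}{p}\,\sigma_p(\Sigma)&&\text{if } p\geq\frac{n+1}2.\label{RSb}
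\end{align}
Euclidean balls give equality in \eqref{RSb}. For $p<(n+1)/2$ they satisfy instead
\begin{equation}\label{ball}
\nu_{1,p}=\frac{n+3}{n+1}\,\sigma_p,
\end{equation}
see \cite{RS14}. These are the bounds recorded in the survey \cite[Section 7.2]{CGGS}, and we know of no later improvement of \eqref{RSa}.

The gap between \eqref{RSa} and \eqref{ball} resembles Escobar's conjecture for functions. That conjecture was proved by Xia and Xiong \cite{XX} for nonnegative sectional curvature, and was recently disproved for nonnegative Ricci curvature \cite{SWW,GH}. For forms, Xiong \cite{Xiong} obtained a sharp bound for the operator of Belishev--Sharafutdinov and Karpukhin. The eigenvalue he estimates dominates $\nu_{1,p}$, so his result gives no lower bound here.

\subsection{A sharp lower bound below the middle degree}

Let $\Tan$ be the space of tangential $p$-forms of Sobolev class $H^1$, and let $\Tan_0\subset\Tan$ consist of the forms which vanish on $\Sigma$. We define $\theta_p(\Omega)$ as the supremum of the numbers $\theta\geq0$ with the following property:
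\begin{equation}\label{theta}
\text{for all $\omega\in\Tan$ there is $\phi\in\Tan_0$ with}\quad\delta\phi=\delta\omega,\quad\theta\,Q(\phi)\leq\norm{\delta\omega}^2.
\end{equation}
This number is scale invariant. For Euclidean domains, $1/\theta_p$ is the \emph{Babu\v ska--Aziz constant} of order $p$ studied by Costabel \cite{Cos}. In particular $\sqrt{\theta_1}$ is the classical inf-sup constant of the divergence.

\begin{thm}\label{main}
Assume \eqref{H} and $p<(n+1)/2$. Then $0<\theta_p(\Omega)<1$ and
\begin{equation}\label{new}
\nu_{1,p}(\Omega)\geq\left(\frac{n-p+2}{n-p+1}+\frac{n+1-2p}{p(n-p+1)}\,\theta_p(\Omega)\right)\sigma_p(\Sigma).
\end{equation}
Equality holds for Euclidean balls, for which $\theta_p=p/(n+1)$.
\end{thm}

Thus \eqref{new} is stronger than \eqref{RSa} on every manifold to which \eqref{RSa} applies. The proof in \cite{RS12} applies the Reilly formula to the harmonic extension of an eigenform. We apply it to a different extension, which on the ball is a conformal Killing form.

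\subsection{Lower bounds by pinching}

The constant $\theta_p$ is controlled by the Hessian of a defining function.

\begin{thm}\label{hessian}
Assume \eqref{H}. Let $f\geq0$ be a $C^{1,1}$ function on $\Omega$ with $f=0$ and $\partial f/\partial N>0$ on $\Sigma$. Suppose that, for some $\tau\in(0,1/2]$, the eigenvalues $\mu_1\leq\dots\leq\mu_{n+1}$ of $-\nabla^2f$ satisfy
$$
\mu_1+\dots+\mu_p\geq\tau(\mu_1+\dots+\mu_{n+1})
$$
almost everywhere. Then $\theta_p(\Omega)\geq\tau$.
\end{thm}

This estimate is exact for all ellipsoids when $p\leq(n+1)/2$ (Proposition \ref{ellipsoid}). For convex bodies it leads to a bound which involves only the principal curvatures.

\begin{cor}\label{pinched}
Let $\Omega\subset\real{n+1}$ have principal curvatures in $[c,K]$, with $c>0$, and let $p<(n+1)/2$. Then $\theta_p(\Omega)\geq pc/(pc+qK)$, and
\begin{equation}\label{pinch}
\nu_{1,p}(\Omega)\geq\left(1+\frac{c+K}{pc+(n+1-p)K}\right)\sigma_p(\Sigma).
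\end{equation}
\end{cor}

The constant in \eqref{pinch} is that of \eqref{ball} when $K=c$, and it decreases to that of \eqref{RSa} as $K/c\to\infty$.

\subsection{The best constant}

It is natural to hope that \eqref{H} implies $\nu_{1,p}\geq\frac{n+3}{n+1}\sigma_p$ for $p<(n+1)/2$. This is false in each of these degrees, already for convex bodies.

\begin{thm}\label{spindle}
Let $p\leq(n+1)/2$. There are smooth, strictly convex domains $\Omega_\varepsilon\subset\real{n+1}$ such that
$$
\lim_{\varepsilon\to0}\frac{\nu_{1,p}(\Omega_\varepsilon)}{\sigma_p(\partial\Omega_\varepsilon)}=\frac{n-p+2}{n-p+1}.
$$
Hence, in every degree $p=1,\dots,n$, the infimum of $\nu_{1,p}/\sigma_p$ under \eqref{H} equals $1+1/\max(p,q)$.
\end{thm}

{\bf Remark.} Any improvement of \eqref{RSa} must therefore involve a second invariant. Moreover, neither coefficient in \eqref{new} can be increased: the first by Theorem \ref{spindle}, the second because of the ball. Likewise \eqref{pinch} is optimal for $K=c$ and as $K/c\to\infty$. We do not claim that it is optimal for intermediate values of $K/c$.

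\subsection{The equality case}

We call a manifold satisfying \eqref{H} \emph{extremal in degree $p$} if it gives equality in \eqref{new} when $p<(n+1)/2$, or in \eqref{RSb} when $p\geq(n+1)/2$. Raulot and Savo proved that an extremal manifold is a Euclidean ball if $p=n$, and also if $p>(n+1)/2$ and $\Omega\subset\real{n+1}$ \cite[Theorems 2 and 3]{RS12}. The next result covers all degrees, including the middle one.

\begin{thm}\label{rigid}
Assume \eqref{H}. Suppose either that $p=1$, or that $p$ is arbitrary and the curvature operator of $\Omega$ is nonnegative. Then $\Omega$ is extremal in degree $p$ if and only if it is isometric to a Euclidean ball.
\end{thm}

Some assumption beyond \eqref{H} is needed in general.

\begin{thm}\label{neck}
If $(n+1)/2\leq p\leq n-1$, then $[-1,1]\times\sphere n$ carries a metric which satisfies \eqref{H} and is extremal in degree $p$.
\end{thm}

We do not know whether \eqref{H} alone forces rigidity when $2\leq p<(n+1)/2$. A related use of conformal Killing forms, for the Hodge Laplacian and the hemisphere, appears in the recent work of Chow, Koh and Wu \cite{CKW}.

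\smallskip

Section \ref{general} collects the facts about tangential forms that we need. Section \ref{lower} contains the proofs of the lower bounds and of Theorem \ref{rigid}, and Section \ref{examples} is devoted to the examples. The Appendix gives the characterization of the ball on which Theorem \ref{rigid} rests.

\section{Generalities on tangential forms}\label{general}

We identify vectors with $1$-forms, and $\Delta=d\delta+\delta d$ is nonnegative. The Stokes formula reads $(dv,\omega)=(v,\delta\omega)-\int_\Sigma\scal{J^\star v}{i_N\omega}$, and on $\Sigma$ one has $i_N\delta\omega=-\delta^\Sigma i_N\omega$. A symmetric endomorphism $M$ acts on $p$-forms by $M^{[p]}=\sum_je_j\wedge i_{Me_j}$, where $(e_j)$ is an orthonormal frame. The eigenvalues of $M^{[p]}$ are the sums of $p$ eigenvalues of $M$. Throughout this section we assume \eqref{H}.

\subsection{The Reilly formula}

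For $\chi\in\Tan$, the Reilly formula of \cite{RS11}, extended to $H^1$ by density, is
\begin{equation}\label{reilly}
Q(\chi)=\int_\Omega\Big(\abs{\nabla\chi}^2+\scal{W^{[p]}\chi}{\chi}\Big)+\int_\Sigma\scal{S^{[p]}\chi}{\chi}.
\end{equation}
In particular $Q(\chi)\geq\norm{\nabla\chi}^2+\sigma_p(\Sigma)\int_\Sigma\abs\chi^2$, so that $\sqrt Q$ is equivalent to the $H^1$ norm on $\Tan$. Set
$$
P_X\chi=\nabla_X\chi-\frac{i_Xd\chi}{p+1}+\frac{X\wedge\delta\chi}{q+1},\qquad a=\frac p{p+1},\qquad b=\frac q{q+1}.
$$
One has $\abs{\nabla\chi}^2=\abs{P\chi}^2+\abs{d\chi}^2/(p+1)+\abs{\delta\chi}^2/(q+1)$, see \cite{GM,Sem}. Inserting this in \eqref{reilly} we get
\begin{equation}\label{key}
a\norm{d\chi}^2+b\norm{\delta\chi}^2\geq\sigma_p(\Sigma)\int_\Sigma\abs\chi^2\qquad\text{for all }\chi\in\Tan,
\end{equation}
with equality if and only if
\begin{equation}\label{keyeq}
P\chi=0\ \text{ and }\ W^{[p]}\chi=0\ \text{ on }\Omega,\qquad S^{[p]}\chi=\sigma_p(\Sigma)\chi\ \text{ on }\Sigma.
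\end{equation}

\subsection{The constant $\theta_p$}

We use the regularity theorem of Friedrichs and Gaffney \cite{Fr} in the following form. Let $\phi$ be an $L^2$ $p$-form with $d\phi\in L^2$. Suppose there is $\beta\in L^2$ such that $(\phi,dv)=(\beta,v)$ for all $(p-1)$-forms $v$ smooth up to the boundary. Then $\phi\in\Tan$ and $\delta\phi=\beta$.

\begin{lemma}\label{hodge}
Let $u$ be a positive Lipschitz function on $\Omega$ and let $\omega\in\Tan$. There is a closed form $\psi\in\Tan$ such that $\delta(u\psi)=\delta\omega$.
\end{lemma}

\begin{proof}
The weakly closed $L^2$ $p$-forms make up a Hilbert space. By the Riesz theorem it contains an element $\psi$ such that $(u\psi,\psi')=(\omega,\psi')$ for all its elements $\psi'$. Taking $\psi'=dv$ gives $(u\psi,dv)=(\delta\omega,v)$. Moreover $d(u\psi)=du\wedge\psi$ is in $L^2$. Hence $u\psi\in\Tan$ and $\delta(u\psi)=\delta\omega$. Dividing by $u$ we get $\psi\in\Tan$.
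\end{proof}

\begin{prop}\label{FV}
One has $0<\theta_p(\Omega)<1$. Set $\Gamma=\theta_p(\Omega)^{-1}-1$. For every smooth harmonic tangential $p$-form $\omega$ there is $\phi\in\Tan_0$ with
\begin{equation}\label{phi}
\delta\phi=\delta\omega,\qquad\norm{d\phi}^2\leq\Gamma\norm{\delta\omega}^2,\qquad(d\omega,d\phi)=-\norm{\delta\omega}^2,
\end{equation}
and consequently
\begin{equation}\label{fv}
\norm{\delta\omega}^2\leq\Gamma\norm{d\omega}^2.
\end{equation}
\end{prop}

For Euclidean domains \eqref{fv} is the Friedrichs--Velte inequality, and our derivation of it follows \cite[Theorem 2.1]{Cos}.

\begin{proof}
Let $\omega\in\Tan$ and take $\psi$ from Lemma \ref{hodge} with $u=1$. Then $Q(\psi)=\norm{\delta\omega}^2$. By the trace theorem there is a $(p+1)$-form $\eta$ of class $H^2$ such that
$$
\eta=0\quad\text{and}\quad\nabla_N\eta=N\wedge\psi\quad\text{on }\Sigma,
$$
whose $H^2$ norm is at most a fixed multiple of $\norm{\psi}_{H^1}$. On $\Sigma$ we have $\delta\eta=-i_N\nabla_N\eta=-\psi$. So $\phi=\psi+\delta\eta$ belongs to $\Tan_0$, satisfies $\delta\phi=\delta\omega$, and $Q(\phi)$ is at most a fixed multiple of $\norm{\delta\omega}^2$. This proves $\theta_p>0$. Clearly $\theta_p\leq1$, and by weak compactness \eqref{theta} holds with $\theta=\theta_p$. This gives the first two relations in \eqref{phi}.

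If $\omega$ is harmonic then $(d\omega,d\phi)+(\delta\omega,\delta\phi)=0$, because $\phi$ vanishes on $\Sigma$. This is the third relation, and \eqref{fv} follows by the Cauchy--Schwarz inequality.

Finally, suppose that $\Gamma=0$. By \eqref{fv} every harmonic tangential $\omega$ is co-closed, so that $\delta^\Sigma T^{[p]}(J^\star\omega)=i_N\delta d\omega=0$. But $T^{[p]}$ is elliptic, self-adjoint and positive, hence onto, and not all $p$-forms on $\Sigma$ are co-closed. Therefore $\Gamma>0$.
\end{proof}

\section{Lower bounds: proofs}\label{lower}

\subsection{Proof of Theorem \ref{main}}\label{proofmain}

Here $p<q$, that is, $a<b$. With $\theta=\theta_p(\Omega)=1/(1+\Gamma)$, the constant in \eqref{new} is
$$
1+\frac\theta p+\frac{1-\theta}q=\frac\theta a+\frac{1-\theta}b=\frac{a\Gamma+b}{ab(1+\Gamma)}.
$$
Let $\omega$ be the harmonic tangential extension of a first eigenform, and set $\alpha=\norm{d\omega}^2$, $\beta=\norm{\delta\omega}^2$. Then $\alpha+\beta=\nu_{1,p}(\Omega)\int_\Sigma\abs\omega^2$. Take $\phi$ as in \eqref{phi} and define
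$$
\chi=\omega-t\phi,\qquad t=\frac{b-a}{a\Gamma+b},\qquad\text{so that}\quad 1-t=\frac{a(1+\Gamma)}{a\Gamma+b}>0.
$$
The form $\chi$ agrees with $\omega$ on $\Sigma$, and \eqref{phi} gives
$$
\norm{d\chi}^2\leq\alpha+2t\beta+t^2\Gamma\beta,\qquad\norm{\delta\chi}^2=(1-t)^2\beta.
$$
By \eqref{fv} we have $\beta\leq\frac{\Gamma}{1+\Gamma}(\alpha+\beta)$. Applying \eqref{key} to $\chi$ we obtain
\begin{equation}\label{chain}
\begin{aligned}
\sigma_p(\Sigma)\int_\Sigma\abs\omega^2&\leq a\norm{d\chi}^2+b\norm{\delta\chi}^2\\
&\leq a\alpha+\big(b-2t(b-a)+t^2(a\Gamma+b)\big)\beta\\
&=a(\alpha+\beta)+(b-a)(1-t)\beta\\
&\leq\Big(a+\frac{(b-a)a\Gamma}{a\Gamma+b}\Big)(\alpha+\beta)=\frac{ab(1+\Gamma)}{a\Gamma+b}\,(\alpha+\beta).
\end{aligned}
\end{equation}
This is \eqref{new}. For a ball, $\theta_p=p/(n+1)$ by Proposition \ref{ellipsoid} below. The constant in \eqref{new} is then $1+2/(n+1)$, and equality follows from \eqref{ball}.\hfill$\square$

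\subsection{Defining functions: proof of Theorem \ref{hessian}}

The argument is a weighted $L^2$ estimate in the spirit of H\"ormander \cite{Ho}; concave weights vanishing on $\Sigma$ are also central in \cite{XX,Xiong}.

Fix $\omega\in\Tan$ and $\varepsilon>0$. Put $u=f+\varepsilon$, $V=\nabla f$ and $M=-\nabla^2f$. By Lemma \ref{hodge} there is a closed $\psi\in\Tan$ such that $\phi_\varepsilon=u\psi$ satisfies $\delta\phi_\varepsilon=\delta\omega$. By \eqref{H}, the number
$$
E=\int_\Omega u^2\Big(\abs{\nabla\psi}^2+\scal{W^{[p]}\psi}{\psi}\Big)+\int_\Sigma u^2\scal{S^{[p]}\psi}{\psi}
$$
is nonnegative. The Reilly formula \eqref{reilly} for $\phi_\varepsilon$ gives
\begin{equation}\label{Qphi}
Q(\phi_\varepsilon)=E+\int_\Omega\abs V^2\abs\psi^2+2(\nabla_V\psi,\phi_\varepsilon).
\end{equation}
We transform this identity in two ways. First, we apply the divergence theorem to the vector field $u\abs\psi^2V$. As $u=\varepsilon$ on $\Sigma$, we get
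\begin{equation}\label{first}
Q(\phi_\varepsilon)+\frac1\varepsilon\int_\Sigma\frac{\partial f}{\partial N}\abs{\phi_\varepsilon}^2=E+\int_\Omega u\,({\rm tr}\,M)\abs\psi^2.
\end{equation}
Second, since $\psi$ is closed, we have almost everywhere
$$
\abs{d\phi_\varepsilon}^2=\abs V^2\abs\psi^2-\abs{i_V\psi}^2,\qquad\nabla_V\psi=di_V\psi+M^{[p]}\psi,
$$
the latter by the Cartan formula. As $\phi_\varepsilon$ is tangential, $(di_V\psi,\phi_\varepsilon)=(i_V\psi,\delta\omega)$. So \eqref{Qphi} becomes
$$
\norm{\delta\omega}^2=E+\norm{i_V\psi}^2+2(i_V\psi,\delta\omega)+2\int_\Omega u\scal{M^{[p]}\psi}{\psi}.
$$
Adding $\norm{\delta\omega}^2$ to both sides completes a square, and therefore
$$
\norm{\delta\omega}^2\geq\frac E2+\int_\Omega u\scal{M^{[p]}\psi}{\psi}\geq\tau\Big(E+\int_\Omega u\,({\rm tr}\,M)\abs\psi^2\Big).
$$
Comparing with \eqref{first}, we arrive at
$$
Q(\phi_\varepsilon)+\frac1\varepsilon\int_\Sigma\frac{\partial f}{\partial N}\abs{\phi_\varepsilon}^2\leq\frac1\tau\norm{\delta\omega}^2.
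$$
As $\varepsilon\to0$, the forms $\phi_\varepsilon$ stay bounded in $H^1$ and their traces tend to zero in $L^2(\Sigma)$. Any weak limit $\phi$ belongs to $\Tan_0$ and satisfies $\delta\phi=\delta\omega$ and $\tau Q(\phi)\leq\norm{\delta\omega}^2$.\hfill$\square$

\subsection{Proof of Corollary \ref{pinched}}

We construct a $C^{1,1}$ function $f$ with $f=0$ and $\nabla f=N$ on $\Sigma$, and such that $c\leq-\nabla^2f\leq K$. The construction by a convex envelope is borrowed from extension theory, see \cite{ALM}.

The domain $\Omega$ is convex. For $y\in\Sigma$ and $k>0$ define
$$
F^k_y(x)=\frac k2\Big(\abs{x-y-N(y)/k}^2-\frac1{k^2}\Big).
$$
This function vanishes at $y$, where its gradient is $-N(y)$. Let $y,y'\in\Sigma$, and put $w=y+N(y)/K$ and $z=y'+N(y')/c$. By Blaschke's rolling theorem \cite{Rauch}, we have $B(w,1/K)\subset\Omega\subset B(z,1/c)$. Hence $\abs{w-z}\leq\ell:=1/c-1/K$, and the Cauchy--Schwarz inequality gives
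$$
\abs{x-z}^2\leq(\abs{x-w}+\ell)^2\leq\frac1c\big(K\abs{x-w}^2+\ell\big).
$$
This means that $F^c_{y'}\leq F^K_y$ on $\real{n+1}$.

Let $G$ be the largest convex function on $\real{n+1}$ lying below $G_0=\min_yF^K_y-\frac c2\abs x^2$. The functions $F^c_y-\frac c2\abs x^2$ are affine and lie below $G_0$, hence below $G$. As $G_0$ is a minimum of quadratic functions with Hessian $K-c$, for each $v$ the convex function
$$
x\mapsto\tfrac12\big(G(x+v)+G(x-v)-(K-c)\abs v^2\big)
$$
lies below $G_0$, hence below $G$. Thus $G$ is convex and semiconcave, so it is $C^{1,1}$, with $0\leq\nabla^2G\leq K-c$.

The function $f=-G-\frac c2\abs x^2$ has the required Hessian, and $F^c_y\leq-f\leq F^K_y$ for all $y\in\Sigma$. Hence $f=0$ and $\nabla f=N$ on $\Sigma$, and $f\geq0$ on $\Omega$ by concavity. Theorem \ref{hessian} applies with $\tau=pc/(pc+qK)<1/2$. Finally
$$
1+\frac\tau p+\frac{1-\tau}q=1+\frac{c+K}{pc+qK},
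$$
and \eqref{pinch} follows from Theorem \ref{main}.\hfill$\square$

\subsection{The equality case: proof of Theorem \ref{rigid}}

We already know that balls are extremal. Conversely, let $\Omega$ be extremal and set $c=\sigma_p(\Sigma)/p$. The case $p=n$ is \cite[Theorem 2]{RS12}, so we assume $q\geq2$. We will check the hypotheses of Theorem \ref{obata} in the Appendix.

\medskip
\noindent{\it Step 1: a conformal Killing form.}
Let $\omega$ be the harmonic tangential extension of a first eigenform. We claim that there is a smooth form $\chi$, equal to $\omega$ on $\Sigma$, which satisfies \eqref{keyeq}.

If $p\geq q$ then $a\geq b$, and equality in \eqref{RSb} means $aQ(\omega)=\sigma_p(\Sigma)\int_\Sigma\abs\omega^2$. So $\chi=\omega$ gives equality in \eqref{key}.

If $p<q$, all the inequalities in \eqref{chain} are equalities, and the form $\chi=\omega-t\phi$ gives equality in \eqref{key}. It therefore minimizes the left side of \eqref{key} among the forms with its boundary values, and solves
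\begin{equation}\label{EL}
a\,\delta d\chi+b\,d\delta\chi=0.
\end{equation}
This system is strongly elliptic and the Dirichlet data are smooth, so $\chi$ is smooth up to the boundary. This proves the claim.

When $p<q$ we also have $\beta=\Gamma\alpha>0$. The Cauchy--Schwarz inequality leading to \eqref{fv} is then an equality, and so
\begin{equation}\label{closed}
\delta\omega\not\equiv0,\qquad d(\omega+\phi/\Gamma)=0.
\end{equation}

\medskip
\noindent{\it Step 2: the boundary relations.}
Put $A=d\chi/(p+1)$ and $B=-\delta\chi/(q+1)$, so that $dA=0$, $\delta B=0$ and
\begin{equation}\label{CK}
\nabla_X\chi=i_XA+X\wedge B.
\end{equation}
On $\Sigma$ we have $i_N\chi=0$, hence $i_NB=0$. Differentiating $i_N\chi=0$ along $X\in T\Sigma$ gives $i_{SX}\chi=-i_Xi_NA$. Taking the exterior product with $X$ and summing over an orthonormal frame of $T\Sigma$, we get $S^{[p]}\chi=-p\,i_NA$. By \eqref{keyeq},
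\begin{equation}\label{bdry}
i_NA=-c\chi,\qquad i_{SX-cX}\,\chi=0\qquad\text{on }\Sigma.
\end{equation}
As in \cite[Proposition 12]{RS12}, it follows that $\dim\ker(S-c)\geq p$ at the points of $\Sigma$ where $\chi\neq0$. At these points $S\geq c$, since otherwise the $p$ lowest principal curvatures would have sum less than $pc$.

\medskip
\noindent{\it Step 3: nonnegative curvature operator.}
Let $\lambda_k\geq0$ be the eigenvalues of the curvature operator, with orthonormal eigenvectors $\Xi_k$ acting on forms as derivations. For a form $\eta$ of any degree, $\scal{W\eta}{\eta}$ is a positive multiple of $\sum_k\lambda_k\abs{\Xi_k\eta}^2$ (see \cite[Chapter 9]{Pe}). Hence $W\eta=0$ implies $R(X,Y)\eta=0$ for all $X,Y$. For $\eta=\chi$ this gives, by \eqref{CK},
\begin{equation}\label{curv}
i_Y\nabla_XA-i_X\nabla_YA+Y\wedge\nabla_XB-X\wedge\nabla_YB=0.
\end{equation}
Take $Y=e_j$, apply $e_j\wedge$ and sum over an orthonormal frame of $T\Omega$: the result is $p\nabla_XA=-X\wedge dB$. Applying $i_{e_j}$ instead gives $q\nabla_XB=i_X\delta A$. With $C=-dB/p$, the first equation yields $\delta A=-qC$, and so
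\begin{equation}\label{prolong}
\nabla_XA=X\wedge C,\qquad\nabla_XB=-i_XC.
\end{equation}
The form $C$ is closed and co-closed. Hence $\Delta A=-q\,dC=0$ and $\nabla^\star\nabla A=-dC=0$. Therefore $W^{[p+1]}A=0$, and
$$
0=R(X,Y)A=Y\wedge\nabla_XC-X\wedge\nabla_YC.
$$
Contracting in $Y$ gives $(q-1)\nabla_XC=0$. Thus $C$ is parallel.

Next, $\chi$ cannot vanish on a nonempty open set $U\subset\Sigma$. Indeed, on $U$ the two terms on the right of \eqref{CK}, which are orthogonal, would vanish for all $X\in T\Sigma$. As $i_NA=0$ on $U$ by \eqref{bdry}, this gives $A=B=0$ on $U$, and then $C=0$ by \eqref{prolong}. The linear system \eqref{CK}, \eqref{prolong} would force $\chi\equiv0$, which is false. By Step 2 and continuity, $S\geq c$ on all of $\Sigma$.

Differentiating $i_NA=-c\chi$ along $X\in T\Sigma$, we find
$$
i_{SX-cX}A=X\wedge(cB-i_NC).
$$
Where $\chi\ne0$, the left side vanishes for $p$ independent vectors $X$, while $cB-i_NC$ has degree $p-1$. Hence $i_NC=cB$ on a dense subset of $\Sigma$, and so on $\Sigma$.

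If $C\neq0$, Theorem \ref{obata} applies to $(\eta,D)=(-B,C)$. If $C=0$, then $B$ is parallel and vanishes on $\Sigma$, so $B=0$. In that case $A$ is parallel, it is nonzero by \eqref{bdry}, and Theorem \ref{obata} applies to $(\eta,D)=(\chi,A)$. In both cases $\Omega$ is a ball.

\medskip
\noindent{\it Step 4: the case $p=1$.}
Now we only assume $\Ric\geq0$ and $S\geq c$. The vector field $\chi$ satisfies ${\mathcal L}_\chi g=2Bg$ and $\Ric(\chi,\cdot)=0$. The function $B$ is a nonzero multiple of $\delta\omega$, so it is harmonic, and $B\not\equiv0$ by \eqref{closed}. The conformal variation of the Ricci tensor is then ${\mathcal L}_\chi\Ric=-(n-1)\nabla^2B$. Since $({\mathcal L}_\chi\Ric)(\chi,\cdot)={\mathcal L}_\chi(\Ric(\chi,\cdot))=0$, we get
\begin{equation}\label{hessB}
\nabla^2B(\chi,\cdot)=0.
\end{equation}
Equation \eqref{EL} reads $\delta A=n\,dB$. On $\Sigma$, by \eqref{bdry} and \eqref{CK}, we have $i_N\delta A=c\,\delta^\Sigma\chi=-ncB$. Therefore
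\begin{equation}\label{robin}
\frac{\partial B}{\partial N}=-cB.
\end{equation}
By \eqref{closed}, $J^\star\chi$ is the restriction of a closed form on $\Omega$. As $\nu_{1,1}>0$ we have $H^1_{\rm dR}(\Omega)=0$ \cite[Theorem 11]{RS12}. So $\chi=\nabla^\Sigma v$ on $\Sigma$ for some smooth function $v$, and in particular $J^\star A=0$.

The function $F=\abs{dB}^2$ is subharmonic by the Bochner formula, and it is invariant under the flow of $\chi$ by \eqref{hessB}. Suppose that $F$ is not constant. By the strong maximum principle and the Hopf lemma, the set $Z$ of its maximum points lies in $\Sigma$, and $\partial F/\partial N<0$ on $Z$. As $Z$ is compact and invariant under the flow of $\nabla^\Sigma v$, a maximum point $y$ of $v|_Z$ is a zero of $\chi$. At $y$ we have $A=0$ by \eqref{bdry}, hence $\nabla_X\chi=BX$. Differentiating \eqref{hessB} at $y$ gives $B\,\nabla^2B=0$ there.

If $B(y)\neq0$, then $dF=0$ at $y$. If $B(y)=0$, then $Y=\nabla B(y)$ is tangent to $\Sigma$ by \eqref{robin}, and differentiating \eqref{robin} along $Y$ gives
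$$
\frac12\frac{\partial F}{\partial N}(y)=\nabla^2B(Y,N)=\scal{SY}{Y}-c\abs Y^2\geq0.
$$
Both cases contradict the Hopf lemma. So $F$ is constant, and $dB$ is parallel by the Bochner formula. It is nonzero by \eqref{robin}, and Theorem \ref{obata} applies to $(\eta,D)=(B,dB)$.\hfill$\square$

\section{Examples: proofs}\label{examples}

\subsection{Ellipsoids}

For $p=1$, the inf-sup constant of ellipsoids is classically derived from the Cosserat spectrum (see \cite{CCDL}). Theorem \ref{hessian} gives it in all degrees up to the middle one.

\begin{prop}\label{ellipsoid}
Let $\Omega\subset\real{n+1}$ be a solid ellipsoid with semi-axes $\ell_1\geq\dots\geq\ell_{n+1}$, and let $p\leq(n+1)/2$. Then
$$
\theta_p(\Omega)=\frac{\ell_1^{-2}+\dots+\ell_p^{-2}}{\ell_1^{-2}+\dots+\ell_{n+1}^{-2}}.
$$
\end{prop}

\begin{proof}
Call $\tau$ the right side, so that $\tau\leq1/2$. Theorem \ref{hessian} with $f=1-\sum_jx_j^2/\ell_j^2$ gives $\theta_p\geq\tau$.

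Now let $\xi=dx_1\wedge\dots\wedge dx_p$ and $\omega=f\xi\in\Tan_0$. Since $\int_\Omega(\partial_jf)^2=2\ell_j^{-2}\int_\Omega f$, we have $\norm{\delta\omega}^2=\tau Q(\omega)$. The form $\Delta\omega$ is a constant multiple of $\xi$, hence exact. So $\omega$ is $Q$-orthogonal to the co-closed forms in $\Tan_0$. Every $\phi\in\Tan_0$ with $\delta\phi=\delta\omega$ therefore has $Q(\phi)\geq Q(\omega)$, and $\theta_p\leq\tau$.
\end{proof}

\subsection{Thin spindles: proof of Theorem \ref{spindle}}

Write the points of $\real{n+1}$ as $(y,z)\in\real p\times\real q$. For $0<\varepsilon<1/2$ define
$$
\Omega_\varepsilon=\{F\leq0\},\qquad F=\varrho-\varepsilon h,\qquad\varrho=\sqrt{\abs z^2+\varepsilon^4},\qquad h=\frac{1-\abs y^2}2.
$$
On $\Omega_\varepsilon$ we have $h\geq\varepsilon$ and $\varrho\leq\varepsilon/2$. The Hessian of $\varrho$ in the variable $z$ is at least $\varepsilon^4/\varrho^3\geq8\varepsilon$, so $\nabla^2F\geq\varepsilon$. Moreover $\nabla F=(\varepsilon y,z/\varrho)$ has length at most $\sqrt{1+\varepsilon^2}$, and $F(0)<0$. Hence $\Sigma_\varepsilon=\partial\Omega_\varepsilon$ is smooth and strictly convex, with
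\begin{equation}\label{sigmaeps}
\sigma_p(\Sigma_\varepsilon)\geq\frac{p\,\varepsilon}{\sqrt{1+\varepsilon^2}}.
\end{equation}
Let $\xi=dy_1\wedge\dots\wedge dy_p$ and $\zeta=\sum_jz_j\,dz_j$, and consider
$$
\omega=\Big(h-\frac{\varepsilon^2}h\Big)\xi-\zeta\wedge i_y\xi.
$$
On $\Sigma_\varepsilon$ we have $\varrho=\varepsilon h$ and $\abs z^2=\varepsilon^2(h^2-\varepsilon^2)$, so
$$
i_{\nabla F}\,\omega=\Big(\varepsilon\Big(h-\frac{\varepsilon^2}h\Big)-\frac{\abs z^2}\varrho\Big)i_y\xi=0.
$$
Thus $\omega$ is tangential. A direct calculation gives
$$
d\omega=p\,\zeta\wedge\xi,\qquad\delta\omega=\Big(q+1+\frac{\varepsilon^2}{h^2}\Big)i_y\xi.
$$
The slice of $\Omega_\varepsilon$ over $y$ is a $q$-ball of radius $\varepsilon\sqrt{h^2-\varepsilon^2}$. Let $v_q$ be the volume of the unit $q$-ball. Since $\abs{d\omega}\leq p\varepsilon$ and $\abs{i_y\xi}=\abs y$, dominated convergence gives
$$
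\lim_{\varepsilon\to0}\varepsilon^{-q}Q(\omega)=v_q(q+1)^2\int_{\abs y<1}h^q\abs y^2\,dy.
$$
On the other hand $\abs\omega\geq h-\varepsilon^2/h\geq0$, and the projection $(y,z)\mapsto y$ is $1$-Lipschitz. By the coarea formula and Fatou's lemma,
$$
\liminf_{\varepsilon\to0}\varepsilon^{1-q}\int_{\Sigma_\varepsilon}\abs\omega^2\geq q\,v_q\int_{\abs y<1}h^{q+1}\,dy.
$$
Integrating the divergence of $h^{q+1}y$ shows that $(q+1)\int h^q\abs y^2=p\int h^{q+1}$. By \eqref{minmax} and \eqref{sigmaeps} we conclude that
$$
\limsup_{\varepsilon\to0}\frac{\nu_{1,p}(\Omega_\varepsilon)}{\sigma_p(\Sigma_\varepsilon)}\leq\frac{q+1}q=\frac{n-p+2}{n-p+1}.
$$
The opposite inequality follows from \eqref{RSa}, or from \eqref{RSb} if $p=q$. For $p>q$, the infimum in the statement is attained by the ball.\hfill$\square$

\subsection{Necks: proof of Theorem \ref{neck}}

Here $2\leq q\leq p$. Let $h$ be the even solution of
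$$
h''=(q-1)h^{1-2q},\qquad h(0)=1,\quad h'(0)=0.
$$
It satisfies $h'^2=1-h^{2-2q}$, so it is defined on the whole line and $hh''=(q-1)(1-h'^2)$. We give $\Omega=[-1,1]\times\sphere n$ the metric $dr^2+h(r)^2g_{\sphere n}$; for $p=q$ this is a piece of the spatial Schwarzschild manifold. The boundary is umbilical, with principal curvatures $c=h'(1)/h(1)>0$.

In an orthonormal frame containing $\partial_r$, the curvature operator is diagonal. The sectional curvature $K_{ij}$ equals $-(q-1)h^{-2q}$ on the coordinate planes containing $\partial_r$, and $h^{-2q}$ on the others. Then $W^{[p]}$ is diagonal too, and its eigenvalue on the basis form $e_I$ is $\sum_{i\in I,\,j\notin I}K_{ij}$. This sum is $q(p-q)h^{-2q}\geq0$ if $e_I$ contains $dr$, and is $0$ otherwise. So \eqref{H} holds, with $\sigma_p(\Sigma)=pc$.

Let $\varphi$ be the restriction to $\sphere n$ of $i_x(dx_1\wedge\dots\wedge dx_{p+1})$, rescaled to have unit $L^2$ norm. It is a co-closed eigenform of the Laplacian, with eigenvalue $(p+1)(q-1)$ \cite{GM}. The form $\omega=h^{p+1}\varphi$ is tangential and co-closed, and $\int_\Sigma\abs\omega^2=2h(1)^{n+2}$. Moreover
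$$
Q(\omega)=(p+1)\int_{-1}^1\big((p+1)h'^2+q-1\big)h^n\,dr=(p+1)\int_{-1}^1(h'h^{n+1})'\,dr.
$$
The right side equals $2(p+1)c\,h(1)^{n+2}$. Hence $\nu_{1,p}(\Omega)\leq(p+1)c$, and equality holds in \eqref{RSb}.\hfill$\square$

\section{Appendix}

The following result extends to forms the Obata-type theorem in the Appendix of \cite{RS12}, which concerns a function $\eta$ and assumes nonnegative sectional curvature and $S\geq c$. See also \cite{XX} for the case of functions.

\begin{thm}\label{obata}
Assume that $\Ric\geq0$ and ${\rm tr}\,S\geq nc$, with $c>0$. Suppose there are a nonzero parallel form $D$ of degree $k\geq1$ and a $(k-1)$-form $\eta$ such that
$$
\nabla_X\eta=i_XD\quad\text{for all }X\in T\Omega,\qquad i_ND=-c\eta\quad\text{on }\Sigma.
$$
Then $\Omega$ is isometric to the Euclidean ball of radius $1/c$.
\end{thm}

\begin{proof}
Let $\rho$ be the distance to $\Sigma$. Under our curvature assumptions $\rho\leq1/c$, and equality holds at some point only if $\Omega$ is the Euclidean ball of radius $1/c$ (Kasue \cite{Ka}; see also \cite{Li}). We argue by contradiction and suppose that $r=1/c-\rho$ is positive on $\Omega$.

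The bundle map $LX=i_XD$ is parallel and nonzero, and so is its Moore--Penrose inverse $L^+$. Then $\Pi=L^+L$ is a nonzero parallel orthogonal projection of $T\Omega$. The vector field $V=L^+\eta$ satisfies
$$
\Pi V=V,\qquad\nabla_XV=\Pi X,\qquad cV=-\Pi N\ \text{ on }\Sigma.
$$
In particular $V\not\equiv0$, and $V$ is the gradient of $\abs V^2/2$. A maximum point $y$ of $\abs V$ must therefore lie on $\Sigma$, and $V(y)$ is a nonzero normal vector. Then $\Pi N=N$ at $y$, so that $V(y)=-N/c$.

Let $x$ be an interior point and let $\gamma$ be any unit speed minimizing geodesic from $\Sigma$ to $x$. The field $\Pi\gamma'$ is parallel along $\gamma$, and it is the covariant derivative of $V$. Integrating from $\Sigma$ we obtain, at $x$,
\begin{equation}\label{Vgamma}
V=-r\,\Pi\gamma',\qquad\text{hence}\qquad\scal{-V}{\gamma'}=\frac{\abs V^2}r.
\end{equation}

Consider the integral curve $x(s)$ of $-V$ starting at $y$; it enters the interior of $\Omega$. The function $\rho(x(s))$ is Lipschitz. By the first variation formula and \eqref{Vgamma}, its derivative is $\abs V^2/r\geq0$ for almost every $s$. So the curve never returns to $\Sigma$, and it is defined for all $s\geq0$. Along it we have
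$$
(r^2)'=-2\abs V^2=(\abs V^2)',
$$
and $r=\abs V=1/c$ at $s=0$. Hence $r=\abs V=e^{-s}/c$ tends to $0$. This is impossible, because $r$ is continuous and positive on the compact manifold $\Omega$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALM} D. Azagra, E. Le Gruyer and C. Mudarra, \emph{Explicit formulas for $C^{1,1}$ and $C^{1,\omega}_{\rm conv}$ extensions of $1$-jets in Hilbert and superreflexive spaces}, J. Funct. Anal. 274 (2018), 3003--3032.

\bibitem{CKW} T.-K. A. Chow, J. Koh and S. Y. Wu, \emph{Rigidity in sharp eigenvalue estimates for differential forms}, arXiv:2610.41297.

\bibitem{CGGS} B. Colbois, A. Girouard, C. Gordon and D. Sher, \emph{Some recent developments on the Steklov eigenvalue problem}, Rev. Mat. Complut. 37 (2024), 1--161.

\bibitem{Cos} M. Costabel, \emph{Inequalities of Babu\v ska--Aziz and Friedrichs--Velte for differential forms}, arXiv:1507.08464.

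\bibitem{CCDL} M. Costabel, M. Crouzeix, M. Dauge and Y. Lafranche, \emph{The inf-sup constant for the divergence on corner domains}, arXiv:1402.3659.

\bibitem{Fr} K. O. Friedrichs, \emph{Differential forms on Riemannian manifolds}, Comm. Pure Appl. Math. 8 (1955), 551--590.

\bibitem{GM} S. Gallot and D. Meyer, \emph{Op\'erateur de courbure et laplacien des formes diff\'erentielles d'une vari\'et\'e riemannienne}, J. Math. Pures Appl. 54 (1975), 259--284.

\bibitem{GH} A. Girouard and T. H\'eli\`ere, \emph{An elementary counterexample to Escobar's Steklov conjecture on the three-ball}, arXiv:2608.25214.

\bibitem{Ho} L. H\"ormander, \emph{$L^2$ estimates and existence theorems for the $\bar\partial$ operator}, Acta Math. 113 (1965), 89--152.

\bibitem{Ka} A. Kasue, \emph{Ricci curvature, geodesics and some geometric properties of Riemannian manifolds with boundary}, J. Math. Soc. Japan 35 (1983), 117--131.

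\bibitem{Li} M. Li, \emph{A sharp comparison theorem for compact manifolds with mean convex boundary}, J. Geom. Anal. 24 (2014), 1490--1496.

\bibitem{Pe} P. Petersen, \emph{Riemannian Geometry}, third edition, Springer, 2016.

\bibitem{Rauch} J. Rauch, \emph{An inclusion theorem for ovaloids with comparable second fundamental forms}, J. Differential Geom. 9 (1974), 501--505.

\bibitem{RS11} S. Raulot and A. Savo, \emph{A Reilly formula and eigenvalue estimates for differential forms}, J. Geom. Anal. 21 (2011), 620--640.

\bibitem{RS12} S. Raulot and A. Savo, \emph{On the first eigenvalue of the Dirichlet-to-Neumann operator on forms}, J. Funct. Anal. 262 (2012), 889--914.

\bibitem{RS14} S. Raulot and A. Savo, \emph{On the spectrum of the Dirichlet-to-Neumann operator acting on forms of a Euclidean domain}, J. Geom. Phys. 77 (2014), 1--12.

\bibitem{Sem} U. Semmelmann, \emph{Conformal Killing forms on Riemannian manifolds}, Math. Z. 245 (2003), 503--527.

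\bibitem{SWW} J. Sun, L. Wang and T. Wang, \emph{Counterexamples to Escobar's conjecture}, arXiv:2608.23063.

\bibitem{XX} C. Xia and C. Xiong, \emph{Escobar's conjecture on a sharp lower bound for the first nonzero Steklov eigenvalue}, arXiv:1907.07340.

\bibitem{Xiong} C. Xiong, \emph{A weighted Reilly formula for differential forms and sharp Steklov eigenvalue estimates}, arXiv:2312.16780.

\end{thebibliography}

\end{document}
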